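\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}

\title{Perfect Sequence Covering Arrays at the Dimension Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A perfect sequence covering array of strength $k$ is a multiset of linear orders on $n$ points that induces every ordering of every $k$ points the same number $\lambda$ of times. For fixed $k$, we show that one exists for every $\lambda\ge C_kn^k\log^2n$. Up to the logarithms, this threshold is the number of linear equations that the array must satisfy. We also construct explicit arrays of size $O_k(n^{\lfloor 3k/2\rfloor})$, and show that the optimal size is $\Theta_k(n^{\lfloor k/2\rfloor})$ for $k\ge3$ when negative multiplicities are allowed. The optimal exponent for ordinary arrays remains undetermined.
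\end{abstract}
\maketitle

\section{Introduction}
A multiset of linear orders on $[n]=\{1,\ldots,n\}$ is a \textbf{perfect sequence covering array} of \textbf{strength} $k$ and \textbf{multiplicity} $\lambda\ge1$ if each sequence of $k$ distinct points is a subsequence of exactly $\lambda$ of its members. Such an array has $k!\lambda$ members. An order together with its reverse has strength two, and the set of all $n!$ orders has every strength. Write $g(n,k)$ for the least possible multiplicity.

Yuster \cite{Yuster} raised the problem of finding the growth of $g(n,k)$ for fixed $k$. The lower bounds come from linear algebra.

\begin{thm}[Bargachev \cite{Bargachev}; see also \cite{Yuster,Iurlano}]
For fixed $k\ge3$, we have $g(n,k)=\Omega_k(n^{\lfloor k/2\rfloor})$.
\end{thm}

Tarui, Itoh and Takei \cite{TIT} constructed arrays of size $O(n\log^2n)$ for $k=3$ and $O(n^3\log^6n)$ for $k=4$. For general $k$, Iurlano \cite{Iurlano} observed that a construction from \cite{ITT} gives a polynomial bound, with exponent $O(k^2/\log k)$. An exponent linear in $k$ follows from the existence of small $k$-wise uniform sets of permutations.

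\begin{thm}[Kuperberg, Lovett and Peled \cite{KLP}]
There is an absolute constant $c$ such that $g(n,k)\le(cn)^{ck}$.
\end{thm}

Harvey and Sahami \cite{HS} obtained a bound of the same form by an explicit construction. In both arguments the constant in the exponent is large.

Theorem \ref{thm:main} lowers the exponent to $k$. To our knowledge, this improves the published bounds for every fixed $k\ge5$. We do not close the gap between the exponents $\lfloor k/2\rfloor$ and $k$. We do close it, up to a constant factor, in the signed version of the problem (Theorem \ref{thm:signed}).

\subsection{The dimension bound}
An array is a nonnegative integer solution of a linear system whose rank has order $n^k$. If real weights are permitted, Carath\'eodory's theorem gives a solution supported on at most $n^k$ orders. This is the argument of Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM} for weighted min-wise independent families. It gives no useful bound on the denominators of the weights, and so none on $g(n,k)$. Our main theorem reaches the same bound with equal weights, up to a factor $O_k(\log^2n)$.

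\subsection{Other names for the problem}
In the theory of hashing, an array of strength $k$ is called a \textbf{$k$-rankwise independent} family of permutations. Any such family is \textbf{$k$-restricted min-wise independent}: in a set of at most $k$ points, each point is equally likely to come first. The dictionary between the two subjects is explained in \cite{Iurlano}.

\subsection{Definitions}
Let $\Omega$ be a finite set with the uniform probability measure. A \textbf{system of tests} is a set of functions $\Omega\to\{0,1\}$ whose $\Z$-span $\Lambda$ contains the constant function $1$. Its $\R$-span is denoted by $V$, and its \textbf{dimension} is $D=\dim V$. Since $\Lambda$ consists of integer-valued functions, it is a lattice in $V$. A \textbf{design} is a multiset of points of $\Omega$ on which each $F\in V$ has average $\E F$.

For $n\ge k$, the \textbf{order tests} are defined on the set of linear orders of $[n]$. There is one for each sequence of $k$ distinct points, and it records whether that sequence is a subsequence. Their designs are the arrays of strength $k$.

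For a real random variable $F$, put $\|F\|_p=(\E|F|^p)^{1/p}$ and
$$
[F]=\bigl(\E\,\dist(F,\Z)^2\bigr)^{1/2}.
$$
The quantity $[F]$ satisfies the triangle inequality, and does not change when an integer-valued function is added to $F$.

\subsection{Results}
\begin{thm}\label{thm:main}
For each $k\ge2$ there is a constant $C_k$ with the following property. For every $n\ge k$ and every integer $\lambda\ge C_kn^k\log^2n$, there is a perfect sequence covering array on $[n]$ of strength $k$ and multiplicity $\lambda$. In particular,
$$
g(n,k)=O_k(n^k\log^2n).
$$
\end{thm}

\begin{cor}
There is a multiset of $O_k(n^k\log^2n)$ permutations of $[n]$ that is $k$-restricted min-wise independent under the uniform distribution.
\end{cor}

We deduce Theorem \ref{thm:main} from a general criterion for the existence of designs.

\begin{defn}\label{defn:rigid}
Let $A\ge1$, and let $\delta:(0,1]\to(0,1]$ be a function. A system of tests is \textbf{$(A,\delta)$-rigid} if:
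\begin{enumerate}
\item[(R1)] some transitive group of permutations of $\Omega$ preserves $V$;
\item[(R2)] $\|F\|_4\le A\|F\|_2$ for every $F\in V$;
\item[(R3)] for every $\varepsilon\in(0,1]$ and every $F\in V$ with $[F]\le\delta(\varepsilon)$, there is $H\in\Lambda$ with $\|F-H\|_2\le\varepsilon$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:criterion}
There is a constant $C=C(A,\delta)$ such that an $(A,\delta)$-rigid system of dimension $D$ has a design of size $N$ for every integer $N\ge CD\log^2(2D)$ satisfying $N\,\E H\in\Z$ for all $H\in\Lambda$.
\end{thm}

\begin{prop}\label{prop:rigid}
The order tests are $(A,\delta)$-rigid, with $A$ and $\delta$ depending only on $k$.
\end{prop}

The use of Fourier analysis on $V/\Lambda$ to find designs is due to Kuperberg, Lovett and Peled \cite{KLP}. Their criterion has different hypotheses and needs a higher power of $D$. We first fix a random sample, find real weights on it, and then round the weights. The rounding uses Banaszczyk's method of Gaussian measures on lattices \cite{Banaszczyk}, in the form familiar from Micciancio and Regev \cite{MR}. The lower estimate on the sample uses the small-ball method of Koltchinskii and Mendelson \cite{KM}. The proof is not constructive, and we make no attempt to estimate $C_k$.

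\subsection{Signed arrays}
A \textbf{signed array} of strength $k$ and multiplicity $\lambda$ gives each linear order on $[n]$ an integer weight, so that the orders containing any given sequence of $k$ distinct points have total weight $\lambda$. Its \textbf{size} is the sum of the absolute values of the weights.

\begin{thm}\label{thm:signed}
Fix $k\ge3$. For every $n\ge k$ there is a signed array of strength $k$, multiplicity one and size $O_k(n^{\lfloor k/2\rfloor})$. Every signed array of strength $k$ and nonzero multiplicity involves $\Omega_k(n^{\lfloor k/2\rfloor})$ distinct orders, even if real weights are allowed.
\end{thm}

Thus a better lower bound for the order of $g(n,k)$ would have to use the nonnegativity of the weights. The construction corrects one strength at a time, using combinations of orders that vanish on smaller sets. This follows the treatment of integral designs by Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson}. The saving comes from moving whole intervals as blocks.

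\subsection{Computation; explicit arrays}
At the cost of a larger exponent, an array can be written down directly.

\begin{cons}\label{cons:explicit}
Let $n\ge k\ge2$ and $t=\lfloor k/2\rfloor$. Choose a prime $q>n$ with $q\equiv1\pmod{k!}$, and identify $\F_q$ with $\{0,\ldots,q-1\}\supseteq[n]$. Fix a map $\varphi:\F_q^\times\to S_k$ whose fibres have equal size. A \textbf{seed} consists of monic polynomials $P,Q\in\F_q[X]$ of degrees $k$ and $t$, together with $\pi_1,\ldots,\pi_t\in S_k$.

Given a seed, attach a label $\rho_y\in S_k$ to each $y\in\F_q$. If $Q(y)\ne0$, put $\rho_y=\varphi(Q(y))$. If $y$ is the $i$th smallest distinct root of $Q$ in $\F_q$, put $\rho_y=\pi_i$. Now sort $[n]$ by the values of $P$. The points with value $y$ form a set $v_1<\cdots<v_b$ with $b\le k$. Break these ties by placing $v_i$ before $v_j$ when $\rho_y(i)<\rho_y(j)$.
\end{cons}

\begin{thm}\label{thm:explicit}
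As the seed varies, Construction \ref{cons:explicit} gives an array of strength $k$ and size $(k!)^tq^{k+t}$. For the least admissible $q$, this size is $O_k(n^{\lfloor3k/2\rfloor})$.
\end{thm}

The labels are obtained by repairing the zeros of a Reed--Solomon word, a device that Harvey and Sahami use to build orthogonal arrays over arbitrary alphabets; see \cite{HS}.

\section{Supporting results and examples}
\subsection{Useful properties of order polynomials}
Let $(U_v)_{v\in I}$ be finitely many independent uniform variables in $(0,1)$. Their relative order is a uniformly random linear order on $I$. Write $V_r(I)$ for the real span of the functions that depend only on the relative order of at most $r$ of the variables. For the order tests, $V=V_k([n])$. All constants in this subsection are independent of $I$.

Let $U'$ be an independent copy of $U$. Write $R_v$ for the operation of replacing $U_v$ by $U'_v$, and put $\Delta_T=\prod_{v\in T}(1-R_v)$. Write $\E_J$ for integration over the variables indexed by $J$. A \textbf{chamber} is an open simplex in $(0,1)^d$ given by a strict ordering of the coordinates. If $F\in V_r(I)$, then $\E[F\mid U_S]$ is a polynomial of degree at most $r$ on each chamber of $(0,1)^S$.

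\begin{lem}\label{lem:moments}
There is $A_r\ge1$ such that $\|F\|_4\le A_r\|F\|_2$ for all $F\in V_r(I)$.
\end{lem}
\begin{proof}
We use the usual symmetrization argument for $U$-statistics. The Hoeffding decomposition is the orthogonal sum
$$
F=\sum_{|T|\le r}F^T,\qquad F^T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\,\E[F\mid U_S].
$$
Each $F^T$ is a function of at most $r$ variables that is polynomial of degree at most $r$ on each chamber. Equivalence of norms in finite dimension gives $\|F^T\|_\infty\le B_r\|F^T\|_2$.

Integrating $F^T$ over any one variable in $T$ gives zero, so $F^T=\E[\Delta_TF^T\mid U]$. By Jensen's inequality, $\|F\|_4\le\|\sum_T\Delta_TF^T\|_4$. Exchanging $U_v$ with $U_v'$ negates $\Delta_TF^T$ if $v\in T$, and fixes it otherwise. We may therefore multiply the term indexed by $T$ by $\prod_{v\in T}\xi_v$, for independent uniform signs $\xi_v$, without changing the norm. Bonami's inequality \cite{Bonami} says that a polynomial $p$ of degree at most $r$ in these signs has $\|p\|_4\le3^{r/2}\|p\|_2$. Applying it with $U$ and $U'$ fixed,
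$$
\|F\|_4\le3^{r/2}\Bigl(\sum_T\|\Delta_TF^T\|_\infty^2\Bigr)^{1/2}\le3^{r/2}2^rB_r\|F\|_2.\qedhere
$$
\end{proof}

Put $\tau_r=1/(4A_r^2)$.

\begin{lem}\label{lem:gap}
If $F\in V_r(I)$ and $\|F\|_2\le\tau_r$, then $\|F\|_2\le2[F]$.
\end{lem}
\begin{proof}
Every real $x$ satisfies $x^2\le\dist(x,\Z)^2+4x^4$. Hence
$$
\|F\|_2^2\le[F]^2+4A_r^4\|F\|_2^4\le[F]^2+\tfrac14\|F\|_2^2.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:resample}
Let $\Phi\in V_r(I)$ and $J\subseteq I$. Suppose that $[\Phi]\le\tau_r/8$, and that $\|(1-R_v)\Phi\|_2\le\tau_r/2$ for every $v\in J$. Then $\|\Phi-\E_J\Phi\|_2\le4[\Phi]$.
\end{lem}
\begin{proof}
Let $\Phi_i$ be obtained from $\Phi$ by resampling the first $i$ variables of $J$. The difference $\Phi-\Phi_i$ belongs to $V_r$ of an enlarged index set, and $[\Phi-\Phi_i]\le2[\Phi]$. We claim that $\|\Phi-\Phi_i\|_2\le4[\Phi]$ for every $i$. This is clear for $i=0$. If it holds for $i-1$, then
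$$
\|\Phi-\Phi_i\|_2\le4[\Phi]+\tau_r/2\le\tau_r,
$$
and Lemma \ref{lem:gap} gives the claim for $i$. Take $i=|J|$ and average over the new variables.
\end{proof}

\begin{lem}\label{lem:poly}
Given $r,d$ and $\varepsilon>0$, there is $\gamma>0$ with the following property. If a polynomial $p$ of degree at most $r$ satisfies $[p]\le\gamma$ for the uniform measure on a chamber of $(0,1)^d$, then $p$ is within $\varepsilon$ of a single integer throughout the chamber.
\end{lem}
\begin{proof}
Suppose that $p_1,p_2,\ldots$ are counterexamples with $[p_i]\to0$. Subtracting integers, we may assume that their constant terms lie in $[0,1)$. If a subsequence has bounded coefficients, a further subsequence converges uniformly to a polynomial $p$ with $[p]=0$. Then $p$ is an integer constant, which is a contradiction.

Otherwise, along a subsequence, $p_i=t_iq_i$ with $t_i\to\infty$ and $q_i$ converging to a nonconstant polynomial. On some small cube in the chamber, one partial derivative of $q_i$ has absolute value between two positive constants for all large $i$. On each segment crossing the cube in that direction, $p_i$ is monotone with derivative of order $t_i$. Hence $\dist(p_i,\Z)\ge1/4$ on a fixed positive proportion of the cube, contradicting $[p_i]\to0$.
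\end{proof}

\subsection{Two sampling theorems}
We quote the following standard results.

\begin{thm}[Matrix Chernoff bound; see Tropp \cite{Tropp}]\label{thm:chernoff}
Let $X_1,\ldots,X_M$ be independent positive semidefinite $D\times D$ random matrices with $\E X_i=\mathrm{Id}$ and $\|X_i\|\le D$. For $0<\eta\le1$,
$$
\Pr\Bigl[\,\Bigl\|\frac1M\sum_iX_i-\mathrm{Id}\Bigr\|>\eta\Bigr]\le2D\exp\Bigl(-\frac{\eta^2M}{3D}\Bigr).
$$
\end{thm}

\begin{thm}[Vapnik--Chervonenkis theory; see \cite{Dudley,Vershynin}]\label{thm:vc}
Let $V$ be a $D$-dimensional space of real functions on a finite probability space. Take $M$ independent sample points. The expected supremum, over $F\in V$, of the absolute difference between the sample frequency and the probability of $\{F\ge0\}$ is at most an absolute constant times $\sqrt{D/M}$.
\end{thm}

\subsection{An example}
\begin{ex}[A signed array of strength three]
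Give weight $3$ to the increasing order and to the decreasing order. For each $1<a<n$, let $L=1,\ldots,a-1$ and $R=a+1,\ldots,n$, and add the combination of concatenations
$$
LRa+aLR+aRL+RLa-2\,LaR-2\,RaL.
$$
This combination restricts to zero on any set that misses one of the three blocks. A triple $u<v<w$ is therefore affected only by $a=v$, after which each of its six orderings has weight one. The size is at most $8n-10$.
\end{ex}

\section{Proofs}
\subsection{Proof of Proposition \ref{prop:rigid}}
Relabelling the points gives (R1), and Lemma \ref{lem:moments} gives (R2). For (R3), let $F\in V_k([n])$. We write $o(1)$ for a quantity that tends to zero with $[F]$, at a rate depending only on $k$. We prove the following statement by downward induction on $j=k+1,\ldots,0$.
\begin{quote}
After subtracting an element of $\Lambda$ from $F$, we have $\|\Delta_TF\|_2=o(1)$ for every $T\subseteq[n]$ of size $j$.
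\end{quote}
The case $j=0$ is (R3). The case $j=k+1$ holds because $\Delta_TF=0$.

Assume the statement for $j+1$, and fix $T$ of size $j$. The function $\Phi=\Delta_TF$ belongs to $V_k$ of the variables $U$ and $U'_T$, and $[\Phi]\le2^j[F]$. For $v\in[n]\setminus T$, the function $(1-R_v)\Phi=\Delta_{T\cup\{v\}}F$ has norm $o(1)$. Lemma \ref{lem:resample} gives
$$
\|\Phi-\Psi\|_2=o(1),\qquad\text{where}\quad\Psi=\E_{[n]\setminus T}\Phi=\Delta_T\,\E[F\mid U_T].
$$
In particular, $[\Psi]=o(1)$. The function $\Psi$ is a polynomial of degree at most $k$ on each of the $(2j)!$ chambers of the variables $(U_T,U'_T)$. By Lemma \ref{lem:poly}, there is an integer-valued function $\Theta$, constant on each chamber, with $|\Psi-\Theta|=o(1)$ throughout every chamber.

We show that $\Theta$ is itself of the form $\Delta_Th_T$. For $x,x'\in(0,1)^T$ and $S\subseteq T$, let $x^S$ agree with $x'$ on $S$ and with $x$ elsewhere. Since $\Psi$ is a mixed difference,
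\begin{equation}\label{eq:cocycle}
\Psi(x,x')=\sum_{S\subseteq T}(-1)^{|S|}\,\Psi(x^S,x'')
\end{equation}
whenever the $3j$ coordinates of $x,x',x''$ are distinct. This follows by applying the identity $f(x)-f(x')=(f(x)-f(x''))-(f(x')-f(x''))$ in each variable. If we replace $\Psi$ by $\Theta$, the two sides of \eqref{eq:cocycle} become integers that differ by $o(1)$. So $\Theta$ satisfies \eqref{eq:cocycle} exactly once $[F]$ is small enough.

Put $h_T(x)=\Theta(x,x'')$, where the coordinates of $x''$ increase with their indices and lie below all coordinates of $x$. This is an integer-valued function of the relative order of $x$. As $T$ is contained in a set of size $k$, we have $h_T\in\Lambda$. Taking $x''$ below both $x$ and $x'$ in \eqref{eq:cocycle} gives $\Theta=\Delta_Th_T$. Hence $\|\Delta_T(F-h_T)\|_2=o(1)$.

Finally, $\Delta_Th_{T'}=0$ if $T'$ is another set of size $j$. Subtracting $\sum_{|T|=j}h_T$ from $F$ leaves $[F]$ unchanged and completes the induction. \qed

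\subsection{Proof of Theorems \ref{thm:criterion} and \ref{thm:main}}
Put $L=\log(2D)$ and
$$
\beta=\frac1{4A^4},\qquad\eta=\frac\beta8,\qquad\varepsilon=\frac{\sqrt\beta}8,\qquad\delta_0=\delta(\varepsilon),\qquad\kappa=\min\{\varepsilon,\delta_0/4\}.
$$
Constants below depend only on $A$ and $\delta$. We write $|\cdot|$ for the Euclidean norm on $\R^M$.

\medskip\noindent\emph{Step 1: the sample.}
Let $M=\lceil C_1DL\rceil$ with $C_1$ large. We claim that there are $\sigma_1,\ldots,\sigma_M\in\Omega$ such that the evaluation map $\ev F=(F(\sigma_i))_{i\le M}$ has the following properties.
\begin{enumerate}
\item[(a)] For $F,G\in V$, we have $|M^{-1}\langle\ev F,\ev G\rangle-\E FG|\le\eta\|F\|_2\|G\|_2$.
\item[(b)] For $F\in V$, at least $\beta M$ indices $i$ satisfy $|F(\sigma_i)|\ge\|F\|_2/2$.
\item[(c)] If $F\in V$ and $\dist(\ev F,\Z^M)\le\kappa\sqrt M$, then $\|F-H\|_2\le2\varepsilon$ for some $H\in\Lambda$.
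\end{enumerate}
We show that independent uniform points have each property with probability at least $9/10$.

Let $\phi(\sigma)\in\R^D$ list the values of an orthonormal basis of $V$. By (R1), $|\phi(\sigma)|^2$ is constant, so it equals $D$. Theorem \ref{thm:chernoff}, applied to $\phi(\sigma_i)\phi(\sigma_i)^{\mathsf T}$, gives (a).

For $F\ne0$, the Paley--Zygmund inequality and (R2) give
$$
\Pr\bigl[|F|\ge\|F\|_2/2\bigr]\ge\frac9{16A^4}\ge2\beta.
$$
Since $1\in V$, this event is a disjoint union of two sets of the form $\{G\ge0\}$ with $G\in V$. Theorem \ref{thm:vc} and Markov's inequality give (b).

For (c), choose tests $f_1,\ldots,f_D$ forming a basis of $V$. Every element of $V$ is congruent modulo $\Lambda$ to some $\sum t_if_i$ with $0\le t_i<1$. So there is a set $\mathcal N$ of at most $\lceil D/\kappa\rceil^D$ functions that approximates all of $V$, modulo $\Lambda$, to within $\kappa$ in the supremum norm. If $F_0\in\mathcal N$ has $[F_0]>\delta_0$, the scalar Chernoff bound gives
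$$
\Pr\bigl[\dist(\ev F_0,\Z^M)^2\le\delta_0^2M/2\bigr]\le\exp(-\delta_0^2M/8).
$$
For large $C_1$, none of these events occurs, with probability at least $9/10$. Suppose this is so, and let $F$ be as in (c). Its approximation $F_0$ satisfies $\dist(\ev F_0,\Z^M)\le2\kappa\sqrt M\le\delta_0\sqrt M/2$. Hence $[F_0]\le\delta_0$, and (R3) puts $F$ within $\varepsilon+\kappa\le2\varepsilon$ of $\Lambda$.

Fix such a sample. By (a), the map $\ev$ is injective and $|\ev F|\le2\sqrt M\|F\|_2$.

\medskip\noindent\emph{Step 2: real weights.}
Let $\mathcal A$ be the affine space of all $u\in\R^M$ such that
$$
\langle u,\ev F\rangle=N\,\E F\qquad\text{for every }F\in V.
$$
We find $w\in\mathcal A$ with $w_i\ge N/(2M)$ for all $i$. It suffices to find a probability vector $(p_i)$ such that $\sum_i(M^{-1}+p_i)F(\sigma_i)=0$ whenever $F\in V$ has mean zero, for then we may take $w_i=N(M^{-1}+p_i)/2$.

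If there is no such vector, convex separation gives a nonzero $F\in V$ of mean zero with
$$
\frac1M\sum_iF(\sigma_i)+\max_iF(\sigma_i)<0.
$$
By (a) with $G=1$, the sample mean of $F$ has absolute value at most $\beta\|F\|_2/8$. By (b), the sample mean of $|F|$ is at least $\beta\|F\|_2/2$. The sample mean of the positive part of $F$, and hence the maximum, is therefore at least $3\beta\|F\|_2/16$. This is a contradiction.

\medskip\noindent\emph{Step 3: a Gaussian sum.}
For a class $z\in\Z^M/\ev\Lambda$, let $d(z)$ be its distance from the subspace $\ev V$, and let $\ell(z)$ be the least norm of a representative. We claim that
\begin{equation}\label{eq:short}
\ell(z)\le
\begin{cases}
K\,d(z)&\text{if }d(z)\le\kappa\sqrt M,\\
K'\,d(z)&\text{if }d(z)>\kappa\sqrt M,
\end{cases}
\end{equation}
where $K=1+2\sqrt{8/\beta}$ and $K'=1+D/\kappa$.

Choose a representative $z$ and a function $F\in V$ with $|z-\ev F|=d(z)$. We may replace $(z,F)$ by $(z-\ev H,F-H)$ for any $H\in\Lambda$. In the second case of \eqref{eq:short}, arrange that $\|F\|_\infty\le D$. Then $|z|\le d(z)+D\sqrt M\le K'd(z)$.

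In the first case, use (c) to arrange that $\|F\|_2\le2\varepsilon$. Then $|z|\le(4\varepsilon+\kappa)\sqrt M\le5\varepsilon\sqrt M$. As $z$ is an integer vector, it has at most $25\varepsilon^2M\le\beta M/2$ nonzero entries. By (b), at least $\beta M/2$ indices satisfy both $z_i=0$ and $|F(\sigma_i)|\ge\|F\|_2/2$. Hence $d(z)^2\ge\beta M\|F\|_2^2/8$, and
$$
|z|\le d(z)+2\sqrt M\|F\|_2\le K\,d(z).
$$
This proves \eqref{eq:short}.

Now let $s^2=C_2L$, where $C_2$ is large in terms of $C_1$ and $s^2\ge2$. Then
\begin{equation}\label{eq:mass}
\sum_{\substack{z\in\Z^M/\ev\Lambda\\z\ne0}}\exp(-\pi s^2d(z)^2)\le\frac12.
\end{equation}
Indeed, the classes in the first case of \eqref{eq:short} contribute at most
$$
\Bigl(\sum_{m\in\Z}e^{-\pi s^2m^2/K^2}\Bigr)^M-1,
$$
which is at most $1/4$ because $\log M=O(L)$. The remaining classes contribute at most
$$
e^{-\pi s^2\kappa^2M/2}\Bigl(\sum_{m\in\Z}e^{-\pi(m/K')^2}\Bigr)^M\le\bigl(e^{-\pi s^2\kappa^2/2}(1+K')\bigr)^M,
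$$
which is at most $1/4$ because $\log(1+K')=O(L)$.

\medskip\noindent\emph{Step 4: rounding.}
For $u\in\mathcal A$, put
$$
Z(u)=\sum_{c\in\mathcal A\cap\Z^M}\exp(-\pi|c-u|^2/s^2).
$$
Write $e(x)=\exp(2\pi ix)$, and normalize Lebesgue measure on $V$ so that $V/\Lambda$ has volume one. For $c\in\Z^M$, the functional $F\mapsto\langle c-u,\ev F\rangle$ is integer-valued on $\Lambda$, by the hypothesis on $N$. It vanishes exactly when $c\in\mathcal A$. Orthogonality of characters and Poisson summation give
\begin{align*}
Z(u)&=\int_{V/\Lambda}\ \sum_{c\in\Z^M}e^{-\pi|c-u|^2/s^2}\,e(\langle c-u,\ev F\rangle)\,dF\\
&=s^M\int_{V/\Lambda}\ \sum_{z\in\Z^M}e^{-\pi s^2|z-\ev F|^2}\,e(-\langle u,z\rangle)\,dF.
\end{align*}
The factor $e(-\langle u,z\rangle)$ depends only on the class of $z$ modulo $\ev\Lambda$. Summing within a class unfolds the integral to $V$. By Pythagoras,
$$
Z(u)=J\sum_{z\in\Z^M/\ev\Lambda}e(-\langle u,z\rangle)\,e^{-\pi s^2d(z)^2},\qquad J=s^M\int_Ve^{-\pi s^2|\ev F|^2}\,dF.
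$$
The number $J$ is positive and independent of $u$. From \eqref{eq:mass} we obtain
\begin{equation}\label{eq:flat}
J/2\le Z(u)\le3J/2\qquad\text{for every }u\in\mathcal A.
\end{equation}

In particular, $\mathcal A\cap\Z^M$ is nonempty. Choose $c$ from this set with probability proportional to $\exp(-\pi|c-w|^2/s^2)$. For $y\in(\ev V)^\perp$, completing the square and using \eqref{eq:flat} gives
$$
\E\exp\bigl(2\pi\langle c-w,y\rangle/s^2\bigr)=e^{\pi|y|^2/s^2}\,\frac{Z(w+y)}{Z(w)}\le3e^{\pi|y|^2/s^2}.
$$
Put $B=s\sqrt{\log(3M)}$. Let $y$ be $-B$ times the orthogonal projection of the $i$th coordinate vector onto $(\ev V)^\perp$. Then $|y|\le B$ and $\langle c-w,y\rangle=-B(c_i-w_i)$. By Markov's inequality,
$$
\Pr[c_i\le w_i-B]\le3e^{-\pi B^2/s^2}<1/M.
$$
Hence some $c\in\mathcal A\cap\Z^M$ has $c_i>N/(2M)-B$ for all $i$. If $N\ge2MB$, these integers are positive, and taking $c_i$ copies of $\sigma_i$ gives a design of size $N$. Since $2MB=O(DL^2)$, Theorem \ref{thm:criterion} is proved.

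For the order tests, $D\le n^k$ and each test has mean $1/k!$. Theorem \ref{thm:main} follows from Proposition \ref{prop:rigid} and Theorem \ref{thm:criterion} with $N=k!\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:signed}}
Let $\nu$ be an integer combination of linear orders on $[n]$. Its restriction to a set $T$ of size $m$ becomes a combination of orders on $[m]$ through the increasing bijection. Call $\nu$ \textbf{homogeneous} if, for each $m\le k$, the result is independent of $T$, and denote this result by $\nu_m$. Let $u_m$ be the combination that gives weight $k!/m!$ to every order on $[m]$. We seek a homogeneous $\nu$ with $\nu_k=u_k$.

Begin with $k!$ times the increasing order, so that $\nu_1=u_1$. Suppose that $\nu$ is homogeneous and that $\nu_m=u_m$ for all $m<j$, where $2\le j\le k$. Then $z=u_j-\nu_j$ restricts to zero on every proper subset of $[j]$.

Put $t=\lfloor j/2\rfloor$. For a sequence $a=(a_1<\cdots<a_t)$ in $[n]$, set $a_0=0$ and $a_{t+1}=n+1$, and define blocks $I_1,\ldots,I_j$ by
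$$
I_{2i}=\{a_i\},\qquad I_{2i-1}=\{v:a_{i-1}<v<a_i\}.
$$
Empty blocks are allowed. For an order $\pi$ on $[j]$, let $\sigma_{a,\pi}$ list the blocks in the order $\pi$, each internally increasing, followed by any unused points in increasing order. Define
$$
\nu'=\sum_a\sum_\pi z(\pi)\,\sigma_{a,\pi}.
$$

Restrict the inner sum to a set $T$. If $T$ misses a block $I_i$, the restriction of $\sigma_{a,\pi}$ depends only on the restriction of $\pi$ to $[j]\setminus\{i\}$, so the sum vanishes. In particular, only sequences $a$ contained in $T$ contribute. The restriction of $\nu'$ to $T$ is therefore the same construction carried out on the ordered set $T$. Thus $\nu'$ is homogeneous, and each $\nu'_m$ depends only on $z$ and $m$.

If $|T|<j$, nothing contributes. If $|T|=j$, then $T$ meets all the blocks for exactly one $a$, namely the sequence of its elements in even positions. So $\nu'_m=0$ for $m<j$, and $\nu'_j=z$. Replace $\nu$ by $\nu+\nu'$ and continue.

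By induction, the combination $z$ used at each stage is independent of $n$. The final size is consequently $O_k\bigl(\sum_{j\le k}\binom n{\lfloor j/2\rfloor}\bigr)$, as required.

The lower bound is the usual rank argument. Suppose that real weights $c_\sigma$ have strength $k$ and multiplicity $\lambda\ne0$. Let $W$ be a space of functions with $F^2\in V_k([n])$ for every $F\in W$. Then
$$
\sum_\sigma c_\sigma F(\sigma)^2=k!\lambda\,\E F^2.
$$
So no nonzero $F\in W$ vanishes on the support of $c$, and the support has size at least $\dim W$.

For $k=3$, let $W$ be spanned by the $n-1$ linearly independent indicators of the events $U_1<U_v$. For $k\ge4$, take $W=V_t([n])$ with $t=\lfloor k/2\rfloor\ge2$. For a set $T$ of size $t$, let $f_T$ indicate that $T$ appears in increasing order. Then $\Delta_Tf_{T'}=0$ for $T'\ne T$. On the other hand, $\Delta_Tf_T=1$ if $U_T$ is increasing, $U'_{\min T}$ lies above all the other variables, and the remaining $U'_v$ lie below all of $U_T$. Hence the $f_T$ are linearly independent, and $\dim W\ge\binom nt$. \qed

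\subsection{Proof of Theorem \ref{thm:explicit}}
Choose a seed uniformly at random. The values of $Q$ at any $t$ distinct points are independent and uniform. Conditional on which of them vanish, the nonzero values give independent uniform labels. For each fixed $Q$, the roots receive distinct members of the list $\pi_1,\ldots,\pi_t$, and these are again independent and uniform. So any $t$ of the labels $\rho_y$ are independent and uniform. The labels are also independent of $P$.

Fix $T\subseteq[n]$ of size $k$, and condition on $P$. At most $t$ fibres of $P$ contain more than one point of $T$. The ties within $T$ are therefore broken uniformly and independently in these fibres. The values of $P$ on $T$ are themselves independent and uniform. It follows that the distribution of the induced order is invariant under all permutations of $T$, so it is uniform.

There are $q^k\cdot q^t\cdot(k!)^t$ seeds. By the prime number theorem in arithmetic progressions, the least admissible $q$ is $O_k(n)$. \qed

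\end{document}
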